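\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\chf}{\mathbf{1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\NC}{\mathit{NC}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the It\^o formula for free L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L54; Secondary 60G51, 81S25}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Anshelevich's functional It\^o
formula for stochastic integrals with respect to a bounded free L\'evy process
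and its diagonal measures. Modulo errors that vanish upon summation, increments
multiply according to a single rule, which comes from the trace of a word of
length four. The formula then follows by expanding $(M + dM)^n$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the It\^o formula for a free L\'evy process $X$ made of
bounded operators. For the free Brownian motion the formula is due to Biane and
Speicher \cite{BS98}. In general it has correction terms of every order, which
are integrals against the diagonal measures $d\Delta_k = (dX)^k$ introduced in
\cite{Ans00}. The general formula was proved by Anshelevich
\cite[Theorem~1]{Ans02}.

That proof has three stages. It starts from a limit theorem in the operator
norm \cite[Corollary~14]{Ans00}, a product of the combinatorial theory of
partition-dependent stochastic measures. From this it derives a product formula
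for two integrals. Finally, an induction on the degree verifies that the
proposed integrands obey the recursion imposed by the product formula.

We dispense with all three stages. An identity between operators can be checked
in $L^1$, and there it is enough to work with one short interval $I$ at a time.
Call an error negligible if the square of its $L^2$ norm and the $L^1$ norm of
its conditional expectation given the past are both $o(\abs{I})$. Such errors
vanish when summed over fine partitions. The point of the proof is that, by the
Cauchy--Schwarz inequality, they also \emph{remain negligible when multiplied
by an increment}. So products of any length are determined by the one rule
\[
d\Delta_i \; Z \; d\Delta_j = \phi[Z] \, d\Delta_{i+j},
\]
and this rule follows from the definition of freeness and a variance
computation. No result of \cite{Ans00,Ans01,Ans02} is used. From free
probability we need only basic properties of freeness and of free cumulants,
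which are recalled below.

Several of the ideas have earlier sources. The expansion of $p(M+dM) - p(M)$ is
offered as a heuristic in \cite[Remark~2]{Ans02}, and our argument makes that
remark rigorous. In quantum stochastic calculus this form of the It\^o formula
appears in the work of Belavkin \cite{Bel93}. The test for negligibility is a
noncommutative version of the uniqueness criterion in L\^e's stochastic sewing
lemma \cite{Le20}. Closest in method is the martingale calculus of Jekel, Kemp
and Nikitopoulos \cite{JKN26}, where quadratic Riemann sums are likewise summed
in $L^1$. Their theory of quadratic covariation is for martingales approximable
by norm-continuous ones, and their It\^o formula stops at the second order, so
it does not produce the terms in $\Delta_3, \Delta_4, \ldots$.

Sections~\ref{sec:prel} and~\ref{sec:int} construct the objects that occur in
the formula, namely the diagonal measures and the integrals against them. The
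formula itself is stated and proved in Section~\ref{sec:ito}.

\section{Preliminaries}
\label{sec:prel}

The setting and most of the notation are those of \cite{Ans02}. We fix
$T < \infty$. All intervals are half-open and contained in $[0,T)$, and
$\abs{P}$ denotes the mesh of a finite partition $P$ into such intervals. The
estimates $O(\cdot)$ and $o(\cdot)$ are uniform over intervals and partitions.

\subsection{Probability space}
Let $\mc{A}$ be a von Neumann algebra with a faithful normal tracial state
$\phi$, and let $(\mc{A}_t)_{t \geq 0}$ be an increasing family of unital von
Neumann subalgebras. We write $\norm{\cdot}$ for the operator norm and
$\norm{S}_p = \phi[\abs{S}^p]^{1/p}$. Closed norm balls of $\mc{A}_t$ are
complete for $\norm{\cdot}_2$, and multiplication is $L^2$-continuous on them.
The trace-preserving conditional expectation $E_t$ onto $\mc{A}_t$ is an
$\mc{A}_t$-bimodule map, a contraction for $\norm{\cdot}_1$, and an orthogonal
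projection in $L^2$.

Put $Z^\circ = Z - \phi[Z]$. If $Z \in \mc{A}_s$, and $Y, Y'$ lie in a unital
algebra that is free from $\mc{A}_s$, then
\begin{equation}
\label{free}
E_s[Y] = \phi[Y], \qquad E_s[Y Z^\circ Y'] = \phi[Y] \, \phi[Y'] \, Z^\circ .
\end{equation}
Indeed, for $A \in \mc{A}_s$ the definition of freeness shows that each of
$A Y^\circ$, $A Y^\circ Z^\circ$, $A Z^\circ Y'^\circ$ and
$A Y^\circ Z^\circ Y'^\circ$ has trace zero.

\subsection{Free stochastic measures}
Let $\mu$ be a compactly supported, freely infinitely divisible distribution,
with free cumulants $r_n$. Compactness of the support gives
$\abs{r_n} \leq c^n$ for some $c$ \cite[Lecture~13]{NS06}. We fix an
\emph{adapted free stochastic measure} $X$ with distribution $\mu$. This means
that each interval $I = [s,t)$ is assigned a self-adjoint
$X(I) \in \mc{A}_t$, which is free from $\mc{A}_s$, has free cumulants
$r_n \abs{I}$, and is additive in $I$.

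If $J_1, \ldots, J_n$ are disjoint intervals to the right of $s$, listed in
order, then $\mc{A}_s, X(J_1), \ldots, X(J_n)$ are free, because each is free
from the algebra generated by its predecessors. Free cumulants are multilinear,
and mixed cumulants of free variables vanish. Hence, on cutting arbitrary
intervals $I_1, \ldots, I_n$ into common pieces, the moment-cumulant formula
\cite[Lecture~11]{NS06} becomes
\begin{equation}
\label{mom}
\phi[X(I_1) \cdots X(I_n)]
= \sum_{\pi \in \NC(n)} \prod_{\beta \in \pi}
r_{\abs{\beta}} \Bigl\vert \bigcap_{i \in \beta} I_i \Bigr\vert .
\end{equation}
Here $\NC(n)$ is the set of noncrossing partitions of $\{1, \ldots, n\}$, which
has at most $4^n$ elements. In particular,
\begin{equation}
\label{mean}
\phi[X(I)^k] = r_k \abs{I} + O(\abs{I}^2).
\end{equation}

\subsection{Diagonal measures}
In \cite{Ans02}, $\Delta_k(I)$ is the norm limit of the sums $S_P$ below along
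uniform partitions. It is therefore also their $L^2$ limit, which is all that
we use. The existence, distribution and adaptedness of $\Delta_k$ are known
\cite{Ans00,Ans01}, but the estimate that we need yields them directly.

\begin{Lemma}
\label{lem:diag}
Fix $k \geq 1$. For a partition $P$ of $I = [s,t)$ let
$S_P = \sum_{J \in P} X(J)^k$. As $\abs{P} \to 0$, these sums converge in $L^2$
to a self-adjoint $\Delta_k(I) \in \mc{A}_t$, which is free from $\mc{A}_s$ and
additive in $I$. Moreover,
\begin{gather*}
\norm{\Delta_k(I)} = O(1), \qquad \phi[\Delta_k(I)] = r_k \abs{I}, \qquad
\Var \Delta_k(I) = r_{2k} \abs{I}, \\
\norm{\Delta_k(I) - X(I)^k}_2 = O(\abs{I}).
\end{gather*}
\end{Lemma}

\begin{proof}
Write $\Cov(A,B) = \phi[AB] - \phi[A] \phi[B]$, and expand
$\phi[X(J)^k X(J')^k]$ by \eqref{mom}. The partitions in which no block meets
both halves of the word add up to $\phi[X(J)^k] \, \phi[X(J')^k]$. Every other
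partition contributes a factor $\abs{J \cap J'}$ and, unless it has just one
block, a further factor of at most $\abs{J} + \abs{J'}$. Thus
\[
\Cov \bigl( X(J)^k, X(J')^k \bigr)
= \abs{J \cap J'} \bigl( r_{2k} + O(\abs{J} + \abs{J'}) \bigr).
\]
Summing this and \eqref{mean} over partitions $P, Q$ of $I$, we get
\[
\Cov(S_P, S_Q) = \abs{I} \bigl( r_{2k} + O(\abs{P} + \abs{Q}) \bigr), \qquad
\phi[S_P] = \abs{I} \bigl( r_k + O(\abs{P}) \bigr),
\]
and therefore $\norm{S_P - S_Q}_2^2 = \abs{I} \, O(\abs{P} + \abs{Q})$. So the
limit exists, is additive, and has the stated mean and variance. The choice
$Q = \{I\}$ gives the last estimate.

Next, $S_P^n$ is a sum of some of the words $X(J_1) \cdots X(J_{kn})$ with
$J_i \in P$. Adding the absolute values of the terms of \eqref{mom} over all
such words gives
\[
\abs{\phi[S_P^n]} \leq \sum_{\pi \in \NC(kn)} \prod_{\beta \in \pi}
\abs{r_{\abs{\beta}}} \abs{I} \leq \bigl( 4c(1+T) \bigr)^{kn}.
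\]
As $\phi$ is faithful, $\norm{S_P} \leq (4c(1+T))^k$. Hence the limit lies in
$\mc{A}_t$ and obeys the same bound, and the joint moments of $S_P$ with
elements of $\mc{A}_s$ converge. Each $S_P$ is free from $\mc{A}_s$, so the
limit is too.
\end{proof}

Note that $\Delta_1 = X$ and that
$\norm{\Delta_k(I)}_2 = O(\abs{I}^{1/2})$.

\section{Stochastic integrals}
\label{sec:int}

\subsection{Biprocesses}
For $A, B, Y \in \mc{A}$ put $(A \otimes B) \sharp Y = AYB$. The space $\mc{B}$
of \emph{simple adapted biprocesses} is spanned by the functions
$A \otimes B \, \chf_{[a,b)}$ with $A, B \in \mc{A}_a$. The integral is defined
on $\mc{B}$ by linearity and the rule
\[
\int_0^t (A \otimes B \, \chf_{[a,b)}) \sharp d\Delta_m
= A \, \Delta_m \bigl( [a,b) \cap [0,t) \bigr) B.
\]

\subsection{Notation}
The operation $\sharp \m_k(V_1, \ldots, V_k)$ inserts $V_j$ at the $j$th tensor
sign, and $\phi_{k+1}$ applies the trace to the inner factors. That is, both
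are multilinear, and for $V_j = A_j \otimes B_j$,
\begin{align*}
(Z_0 \otimes \cdots \otimes Z_k) \sharp \m_k(V_1, \ldots, V_k)
&= Z_0 A_1 \otimes B_1 Z_1 A_2 \otimes \cdots \otimes B_k Z_k, \\
\phi_{k+1}[Z_0 \otimes \cdots \otimes Z_k]
&= \phi[Z_1] \cdots \phi[Z_{k-1}] \; Z_0 \otimes Z_k.
\end{align*}
The $k$th free difference quotient is the linear map on polynomials given by
\begin{equation}
\label{partial}
\frac{1}{k!} \partial^k x^n
= \sum_{\substack{n(0), \ldots, n(k) \geq 0 \\ n(0) + \cdots + n(k) = n-k}}
x^{n(0)} \otimes \cdots \otimes x^{n(k)},
\end{equation}
and $\partial^k(p)(M)$ is obtained by substituting $M$ for $x$ in every factor.

\subsection{Extension to $L^2$}
Let $W \in \mc{B}$, and partition $[0,T)$ into intervals $I = [s,t)$ on which
$W$ is constant. Put $Y_I = \Delta_m(I)^\circ$. The elements
$W(s) \sharp Y_I$ lie in $\mc{A}_t$ and are annihilated by $E_s$, so they are
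orthogonal. By \eqref{free}, $E_s[Y_I Z Y_I] = r_{2m} \abs{I} \phi[Z]$ for
$Z \in \mc{A}_s$. It follows that
$\norm{W(s) \sharp Y_I}_2^2 = r_{2m} \abs{I} \norm{W(s)}_2^2$, the last norm
being that of $L^2 \otimes L^2$. Hence
\[
\Bigl\Vert \int_0^T W \sharp d\Delta_m \Bigr\Vert_2
\leq \Bigl( r_{2m} \int_0^T \norm{W(s)}_2^2 \, ds \Bigr)^{1/2}
+ \abs{r_m} \, \Bigl\Vert \int_0^T W(s) \sharp 1 \, ds \Bigr\Vert_2 ,
\]
and the integral extends by continuity, as in \cite{BS98,Ans02}.

We need the extension only in the following case. Call $W$ \emph{regular} on
$[a,b)$ if it is there a finite sum of terms $A(s) \otimes B(s)$, where
$A(s), B(s) \in \mc{A}_s$ are bounded in norm and uniformly continuous in
$L^2$. For a partition $P$ of $[a,b)$, let $W_P$ equal $W(s)$ on each
$[s,t) \in P$. Both $\norm{W_P - W}_2$ and $\norm{(W_P - W) \sharp 1}_2$ tend
to zero uniformly as $\abs{P} \to 0$. So $W_P \to W$ for the seminorm above,
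and also for the norm used in \cite{Ans02}, and
\begin{equation}
\label{riemann}
\int_a^b W \sharp d\Delta_m
= \lim_{\abs{P} \to 0} \sum_{I = [s,t) \in P} W(s) \sharp \Delta_m(I)
\qquad \text{in } L^2 .
\end{equation}

\section{It\^o formulas}
\label{sec:ito}

Fix an interval $[a,b)$. We consider functions $R$ that assign an element
$R(I) \in \mc{A}_t$ to each subinterval $I = [s,t)$, and we add and multiply
them pointwise. One example is $\Delta_k$. Another is a \emph{coefficient}, by
which we mean a norm-bounded function $Z$ with $Z(I) \in \mc{A}_s$.

\begin{Defn}
The function $R$ is \emph{negligible} if
\[
\norm{R(I)}_2^2 + \norm{E_s[R(I)]}_1 = o(\abs{I})
\qquad \text{as } \abs{I} \to 0.
\]
Negligible functions form a vector space. We write $R \equiv R'$ if $R - R'$
is negligible.
\end{Defn}

\begin{Lemma}
\label{lem:neg}
Let $R$ be negligible.
\begin{enumerate}
\item[(a)] For partitions $P$ of $[a,b)$, we have
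$\sum_{I \in P} R(I) \to 0$ in $L^1$ as $\abs{P} \to 0$.
\item[(b)] If $F$ is a coefficient or one of the $\Delta_k$, then $FR$ and $RF$
are negligible.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The elements $R(I) - E_s[R(I)]$, $I \in P$, are orthogonal, with $L^2$
norms at most $\norm{R(I)}_2$. Hence
\[
\Bigl\Vert \sum_{I \in P} R(I) \Bigr\Vert_1
\leq \Bigl( \sum_{I \in P} \norm{R(I)}_2^2 \Bigr)^{1/2}
+ \sum_{I \in P} \norm{E_s[R(I)]}_1 \longrightarrow 0.
\]

(b) In both cases $F$ is bounded in norm, so $\norm{FR}_2^2 = o(\abs{I})$. If
$F$ is a coefficient, then $E_s[FR] = F E_s[R]$. If $F = \Delta_k$, then
\[
\norm{E_s[FR]}_1 \leq \norm{F}_2 \norm{R}_2
= O(\abs{I}^{1/2}) \, o(\abs{I}^{1/2}).
\]
The product $RF$ is treated in the same way.
\end{proof}

\begin{Lemma}[Multiplication rule]
\label{lem:rule}
For every coefficient $Z$ and all $i, j \geq 1$,
\[
\Delta_i Z \Delta_j \equiv \phi[Z] \, \Delta_{i+j}.
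\]
\end{Lemma}

\begin{proof}
Let $X^k$ denote the function $I \mapsto X(I)^k$. Lemma~\ref{lem:diag},
\eqref{free} and \eqref{mean} show that $\norm{\Delta_k - X^k}_2^2$ and
$E_s[\Delta_k - X^k]$ are $O(\abs{I}^2)$. So $\Delta_k \equiv X^k$, and since
$X = \Delta_1$, Lemma~\ref{lem:neg}(b) gives
\[
\Delta_i Z \Delta_j \equiv X^i Z X^j
= \phi[Z] X^{i+j} + X^i Z^\circ X^j
\equiv \phi[Z] \Delta_{i+j} + X^i Z^\circ X^j .
\]
The last term is negligible because, by \eqref{free} and \eqref{mean},
\begin{align*}
E_s[X^i Z^\circ X^j] &= \phi[X^i] \, \phi[X^j] \, Z^\circ = O(\abs{I}^2), \\
\norm{X^i Z^\circ X^j}_2^2
&= \phi \bigl[ (Z^\circ)^\ast E_s[X^{2i} Z^\circ X^{2j}] \bigr]
= \phi[X^{2i}] \, \phi[X^{2j}] \norm{Z^\circ}_2^2 = O(\abs{I}^2). \qedhere
\end{align*}
\end{proof}

By Lemma~\ref{lem:neg}(b), the rule may be applied inside any longer product of
coefficients and diagonal measures. Let $Z_0, \ldots, Z_k$ be coefficients, and
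let $V_1, \ldots, V_k$ belong to the algebraic tensor product
$\mc{A}_a \otimes \mc{A}_a$. Applying the rule $k-1$ times, we obtain
\begin{multline}
\label{word}
Z_0 \, (V_1 \sharp \Delta_{i(1)}) \, Z_1 \cdots
(V_k \sharp \Delta_{i(k)}) \, Z_k \\
\equiv \phi_{k+1} \bigl[ (Z_0 \otimes \cdots \otimes Z_k)
\sharp \m_k(V_1, \ldots, V_k) \bigr] \sharp \Delta_{i(1) + \cdots + i(k)} .
\end{multline}
Indeed, for $V_j = A_j \otimes B_j$ the coefficient between two consecutive
diagonal measures is $B_j Z_j A_{j+1}$, and the rule replaces it by its trace.

\begin{Thm}[{\cite[Theorem~1]{Ans02}}]
\label{thm:ito}
Let $U_1, \ldots, U_K \in \mc{B}$, with $U_i = 0$ for $i > K$, and let
$M(t) = \sum_{i} \int_0^t U_i \sharp d\Delta_i$. Then for every polynomial $p$
and every $T$,
\[
p(M(T)) = p(0) + \sum_{m \geq 1} \int_0^T W_m \sharp d\Delta_m,
\]
where
\[
W_m = \sum_{k=1}^m \frac{1}{k!}
\sum_{\substack{i(1), \ldots, i(k) \geq 1 \\ i(1) + \cdots + i(k) = m}}
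\phi_{k+1} \bigl[ \partial^k(p)(M) \sharp \m_k(U_{i(1)}, \ldots, U_{i(k)}) \bigr].
\]
Only finitely many of the $W_m$ are nonzero.
\end{Thm}

Taking $T$ beyond the supports of the $U_i$ gives the formula as it is stated
in \cite{Ans02}, where the constant $p(0)$ is left out.

\begin{proof}
By linearity we may take $p(x) = x^n$. Then $W_m = 0$ for $m > nK$. Split
$[0,T)$ into finitely many intervals on which all the $U_i$ are constant. It
suffices to show that on each such interval $[a,b)$,
\begin{equation}
\label{goal}
M(b)^n - M(a)^n = \sum_m \int_a^b W_m \sharp d\Delta_m .
\end{equation}
For $I = [s,t) \subset [a,b)$ we have $M(t) = M(s) + \delta(I)$, where
$\delta = \sum_i U_i \sharp \Delta_i$ and $U_i \in \mc{A}_a \otimes \mc{A}_a$.
By Lemma~\ref{lem:diag}, $M$ is adapted, bounded in norm, and uniformly
continuous in $L^2$. So $I \mapsto M(s)$ is a coefficient, and each $W_m$ is
regular on $[a,b)$. Now multiply out $(M(s) + \delta)^n$, and apply
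\eqref{word} and \eqref{partial}:
\begin{align*}
M(t)^n - M(s)^n
&= \sum_{k=1}^n \; \sum_{n(0) + \cdots + n(k) = n-k}
M(s)^{n(0)} \, \delta \, M(s)^{n(1)} \cdots \delta \, M(s)^{n(k)} \\
&\equiv \sum_m W_m(s) \sharp \Delta_m(I).
\end{align*}
Sum this over a partition $P$ of $[a,b)$ and let $\abs{P} \to 0$. The left side
telescopes to $M(b)^n - M(a)^n$. The right side converges in $L^2$, hence in
$L^1$, to the right side of \eqref{goal}, by \eqref{riemann}. The difference
tends to zero in $L^1$ by Lemma~\ref{lem:neg}(a). This proves \eqref{goal}.
\end{proof}

The case $K = 1$ reads as follows.

\begin{Cor}[Functional It\^o formula]
If $U \in \mc{B}$ and $M(t) = \int_0^t U \sharp dX$, then
\[
p(M(T)) = p(0) + \sum_{k \geq 1} \frac{1}{k!} \int_0^T
\phi_{k+1} \bigl[ \partial^k(p)(M) \sharp \m_k(U, \ldots, U) \bigr]
\sharp d\Delta_k .
\]
\end{Cor}

The argument did not depend on the factors of $M^n$ being equal, so it also
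gives the product formulas \cite[Propositions~2 and~3]{Ans02}.

\begin{Prop}[It\^o product formula]
For $1 \leq j \leq n$ let
$M_j(t) = \sum_{i=1}^K \int_0^t U_{j,i} \sharp d\Delta_i$, with
$U_{j,i} \in \mc{B}$. Then $M_1(T) \cdots M_n(T)$ is the sum of the integrals
\[
\int_0^T \phi_{k+1} \bigl[ (N_0 \otimes \cdots \otimes N_k)
\sharp \m_k(U_{j(1), i(1)}, \ldots, U_{j(k), i(k)}) \bigr]
\sharp d\Delta_{i(1) + \cdots + i(k)}
\]
over $k \geq 1$, $1 \leq j(1) < \cdots < j(k) \leq n$ and
$1 \leq i(1), \ldots, i(k) \leq K$. Here
$N_l = M_{j(l)+1} \cdots M_{j(l+1)-1}$, with $j(0) = 0$ and $j(k+1) = n+1$, and
an empty product equals $1$.
\end{Prop}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:ito} for the product
$\prod_j (M_j(s) + \delta_j)$, where $\delta_j = \sum_i U_{j,i} \sharp \Delta_i$.
The term in which $\delta_j$ is chosen exactly at the places
$j(1) < \cdots < j(k)$ is
$N_0(s) \, \delta_{j(1)} N_1(s) \cdots \delta_{j(k)} N_k(s)$, and \eqref{word}
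applies to it.
\end{proof}

\begin{Remark}
As in \cite[Section~4]{Ans02}, no sign condition is placed on the cumulants,
and $M$ need not be self-adjoint. We have not reproved the convergence in
operator norm of the sums studied in \cite{Ans00}, since the It\^o formula does
not require it. The norm inequality of \cite[Section~5]{Ans02}, which is used
there to pass from simple biprocesses to their limits, is a separate result and
is not treated here.
\end{Remark}

\end{document}
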